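\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The infinitesimal Stoker conjecture by cutting into simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If no dihedral angle of a convex polytope decreases under a first-order deformation, then the facet normals undergo a common infinitesimal rotation.
We give an elementary and fully self-contained proof of this statement, known as the infinitesimal Stoker conjecture.
It consists of applying the divergence theorem, cutting the polytope into simplices, and completing a square at each cut.
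\end{abstract}

\maketitle

\section{Introduction}

Stoker's problem \cite{Stoker} is to decide whether the face angles of a convex polyhedron can be recovered from its dihedral angles.
Its first-order version goes back to Schlenker \cite{Schlenker} and is called the \emph{infinitesimal Stoker conjecture}.
We prove it in the form given by Winter \cite[Theorem 1]{Winter}.

\begin{theorem}\label{thm:stoker}
Let $d\ge2$, and let $P\subset\RR^d$ be a convex $d$-polytope whose facets $F_i$ have outer unit normals $n_i$ and meet in dihedral angles $\theta_{ij}$.
If an infinitesimal deformation of $P$ satisfies $\dot\theta_{ij}\ge0$ for all pairs of adjacent facets, then $\dot n_i=Sn_i$ for all $i$, with a single skew-symmetric matrix $S\in\RR^{d\times d}$.
\end{theorem}

For $d=3$ the conjecture was settled by Mazzeo \& Montcouquiol \cite{MM} by means of analysis on cone-manifolds; see also Weiss \cite{Weiss}.
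For general $d$, Adiprasito outlined an argument based on the Hodge--Riemann relations (see the account in \cite{Winter}), and Wang \& Xie \cite{WX} treated the finite problem by index theory.
Closest to this note is Winter's polyhedral proof \cite{Winter}.
It reduces Theorem~\ref{thm:stoker} to the signature and the kernel of the Izmestiev matrix.
These are quoted from \cite{Izmestiev}, where they are in turn deduced from two substantial results of convex geometry: Minkowski's second inequality and Bol's description of its equality cases \cite{Bol}.

The proof below needs none of this theory.
We keep the two identities on which Winter's reduction is built and derive them in a few lines each.
The new part is a direct argument for the remaining step:
the relevant quadratic form vanishes for a simplex and changes by a sum of squares when a polytope is cut in two.
This gives its sign and its zeros in one induction, with no distinction between simple and non-simple polytopes.
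Mixed volumes, eigenvalues and the polar polytope do not appear, and the only result we quote is the divergence theorem.
Section~\ref{sec:origins} traces the ideas to their sources.

\section{Setup and assumptions}

We write $i\sim j$ if $R_{ij}:=F_i\cap F_j$ is a ridge, that is, a face of dimension $d-2$.
A sum $\sum_{R_{ij}}$ counts each ridge once.
Put $V_i:=\vol_{d-1}(F_i)$ and $V_{ij}:=\vol_{d-2}(R_{ij})$, where a point has $\vol_0=1$.
Dihedral angles are interior angles, so $\cos\theta_{ij}=-\ip{n_i}{n_j}$.
Within the hyperplane of $F_i$, the outer unit normal of $F_i$ along $R_{ij}$ is
\begin{equation}\label{eq:conormal}
    n_{ij}=\frac{n_j+n_i\cos\theta_{ij}}{\sin\theta_{ij}}.
\end{equation}
The divergence theorem for constant fields on $P$ and on $F_i$ gives the balancing identities
\begin{equation}\label{eq:balance}
    \sum_i V_in_i=0,\qquad \sum_{j\sim i}V_{ij}n_{ij}=0.
\end{equation}

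Our notion of \emph{infinitesimal deformation} is that of \cite[Section 2]{Winter}.
It provides vectors $\dot n_i$ and, for $i\sim j$, numbers $\dot V_{ij}=\dot V_{ji}$, such that the normalization of $n_i$ and the balancing identity of each facet persist to first order:
\begin{gather}
    \ip{n_i}{\dot n_i}=0,\label{eq:unit}\\
    \sum_{j\sim i}\big(\dot V_{ij}n_{ij}+V_{ij}\dot n_{ij}\big)=0.\label{eq:varied}
\end{gather}
Here $\dot\theta_{ij}$ and $\dot n_{ij}$ are obtained by formally differentiating $\cos\theta_{ij}=-\ip{n_i}{n_j}$ and \eqref{eq:conormal}.
The derivatives along a smooth family of combinatorially equivalent polytopes are an example, but we do not assume that such a family exists.
By \eqref{eq:conormal} and \eqref{eq:unit},
\begin{equation}\label{eq:theta}
    \dot\theta_{ij}
    =\frac{\ip{\dot n_i}{n_j}+\ip{\dot n_j}{n_i}}{\sin\theta_{ij}}
    =\ip{\dot n_i}{n_{ij}}+\ip{\dot n_j}{n_{ji}}.
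\end{equation}

\section{Proof of Theorem~\ref{thm:stoker}}

\subsection{The quadratic form}

Let $x=(x_i)$ assign a real number to each facet of $P$.
It helps to think of $x_i$ as a speed at which $F_i$ is pushed outwards.
We call $x$ \emph{balanced} if $\sum_iV_ix_i=0$, and a \emph{translation} (by $a\in\RR^d$) if $x_i=\ip{a}{n_i}$ for all $i$.
Imitating \eqref{eq:conormal}, define
\[
    x_{ij}:=\frac{x_j+x_i\cos\theta_{ij}}{\sin\theta_{ij}},
    \qquad
    \Phi_P(x):=\sum_i\sum_{j\sim i}V_{ij}\,x_ix_{ij}.
\]
If $x$ is the translation by $a$, then $x_{ij}=\ip{a}{n_{ij}}$.
Collecting the two terms that belong to each ridge gives
\begin{equation}\label{eq:ridges}
    \Phi_P(x)=\sum_{R_{ij}}V_{ij}\,q_{\theta_{ij}}(x_i,x_j),
    \qquad
    q_\theta(s,t):=(s^2+t^2)\cot\theta+\frac{2st}{\sin\theta}.
\end{equation}

\subsection{Outline of the proof}

For $k=1,\dots,d$, let $x^k$ assign to $F_i$ the $k$-th coordinate of $\dot n_i$.
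We shall prove three facts, of which the last does not involve the deformation.
\begin{itemize}
    \setlength{\itemsep}{0.7ex}
    \item[(I)] All $\dot\theta_{ij}$ vanish, and $\sum_i\int_{F_i}\ip{\nabla f}{\dot n_i}=0$ for each polynomial $f$ on $\RR^d$.
    \item[(II)] $\sum_k\Phi_P(x^k)=0$.
    \item[(III)] For every convex $d$-polytope $P$ and every balanced $x$ we have $\Phi_P(x)\le0$, with equality only if $x$ is a translation.
\end{itemize}

The theorem follows at once.
Taking $f(y)=y_k$ in (I) shows that $x^k$ is balanced.
By (II) and (III), each $x^k$ is then a translation by some vector $a_k$.
In other words, $\dot n_i=Sn_i$ for the matrix $S$ with rows $a_1,\dots,a_d$.
Now take $f(y)=\frac12\ip{u}{y}^2$ in (I), where $u\in\RR^d$ is arbitrary.
The divergence theorem on $P$, applied to the field $y\mapsto\ip uy\,S^\top u$, yields
\[
    0=\sum_i\int_{F_i}\ip{u}{y}\ip{S^\top u}{n_i}\,\mathrm dy=\vol_d(P)\,\ip{Su}{u}.
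\]
Thus $S$ is skew-symmetric.

\subsection{Proof of (I)}

By \eqref{eq:unit}, the field $f\dot n_i$ is tangent to $F_i$.
Apply the divergence theorem to it on $F_i$, sum over $i$, and use \eqref{eq:theta}:
\[
    \sum_i\int_{F_i}\ip{\nabla f}{\dot n_i}
    =\sum_i\sum_{j\sim i}\ip{\dot n_i}{n_{ij}}\int_{R_{ij}}f
    =\sum_{R_{ij}}\dot\theta_{ij}\int_{R_{ij}}f.
\]
For $f=1$ this is Schl\"afli's formula $\sum V_{ij}\dot\theta_{ij}=0$.
As $\dot\theta_{ij}\ge0$ and $V_{ij}>0$, all $\dot\theta_{ij}$ are zero.
So the right side vanishes for every $f$.

\subsection{Proof of (II)}

Since $\dot\theta_{ij}=0$, differentiating \eqref{eq:conormal} shows that $x^k_{ij}$ is the $k$-th coordinate of $\dot n_{ij}$. Hence
\[
    \sum_k\Phi_P(x^k)
    =\sum_i\sum_{j\sim i}V_{ij}\ip{\dot n_i}{\dot n_{ij}}
    \overset{\eqref{eq:varied}}=-\sum_i\sum_{j\sim i}\dot V_{ij}\ip{\dot n_i}{n_{ij}}
    \overset{\eqref{eq:theta}}=-\sum_{R_{ij}}\dot V_{ij}\dot\theta_{ij}=0.
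\]

\subsection{Proof of (III)}

A \emph{cut} replaces one polytope by the two parts into which a hyperplane through its interior divides it.
The following observation is due to Tverberg \cite{Tverberg}.

\begin{lemma}\label{lem:cut}
Finitely many successive cuts divide any convex polytope into simplices.
\end{lemma}

\begin{proof}
We use induction on the dimension, starting from segments.
Fix an interior point $o$ of $P$.
For each ridge of $P$ in turn, take the hyperplane that it spans with $o$, and cut all pieces whose interior this hyperplane meets.
The side facets of the pyramids $\conv(\{o\}\cup F_i)$ lie in these hyperplanes, so each resulting piece is contained in one of the pyramids.
As all cuts pass through $o$, the piece is itself a pyramid with apex $o$.
Cut its base into simplices by induction, and extend these cuts through $o$.
\end{proof}

We prove (III) by induction on the number of cuts needed to divide $P$ into simplices.

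\medskip\noindent\emph{Simplices.}
If $P$ is a simplex, the balanced vectors form a space of dimension $d$.
The translations also form a space of dimension $d$, and they are balanced by \eqref{eq:balance}.
So every balanced $x$ is a translation by some $a$, and \eqref{eq:balance} gives
\[
    \Phi_P(x)=\sum_ix_i\Big\langle a,\sum_{j\sim i}V_{ij}n_{ij}\Big\rangle=0.
\]

\medskip\noindent\emph{One cut.}
Otherwise, let the first cut of a shortest sequence be along the hyperplane $H$.
It produces polytopes $P^+$ and $P^-$, for which (III) holds by induction, with the common facet $G:=P\cap H$.
Given a balanced $x$ on $P$, define $x^\pm$ on $P^\pm$ as follows.
A facet contained in $F_i$ keeps the value $x_i$.
The facet $G$ receives a value $z$ in $P^+$ and the value $-z$ in $P^-$.
Choose $z$ so that $x^+$ is balanced.
The volume-weighted sums of $x^+$ and $x^-$ add up to $\sum_iV_ix_i=0$, so $x^-$ is balanced too.

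We compare $\Phi_P(x)$ with $\Phi_{P^+}(x^+)+\Phi_{P^-}(x^-)$ ridge by ridge, using \eqref{eq:ridges}.
A ridge of $P$ not contained in $H$ goes to one of $P^\pm$ or is divided between them.
Its angle, its two values and its total volume are unchanged, so it contributes equally to both expressions.

The remaining ridges of $P^+$ and of $P^-$ are the facets $R$ of $G$, and these include all ridges of $P$ contained in $H$.
Fix such an $R$.
Along $R$, the facet $G$ meets a facet of $P^+$ contained in some $F_i$, at an angle $\alpha$, and a facet of $P^-$ contained in some $F_j$, at an angle $\beta$.
Put $\gamma:=\alpha+\beta$ and
\begin{equation}\label{eq:delta}
    \delta_R:=\frac{x_i+z\cos\alpha}{\sin\alpha}-\frac{x_j-z\cos\beta}{\sin\beta}
    =\frac{x_i\sin\beta-x_j\sin\alpha+z\sin\gamma}{\sin\alpha\sin\beta}.
\end{equation}
There are two cases.
\begin{itemize}
    \setlength{\itemsep}{0.7ex}
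    \item If $i=j$, then $H$ crosses $F_i$, the set $R$ is not a ridge of $P$, and $\gamma=\pi$.
    Hence $\delta_R=0$ and $q_\alpha(x_i,z)+q_\beta(x_i,-z)=0$, so $R$ contributes to neither expression.
    \item If $i\ne j$, then $R=R_{ij}$ and $\gamma=\theta_{ij}<\pi$. In this case
    \begin{equation}\label{eq:square}
        q_\alpha(x_i,z)+q_\beta(x_j,-z)-q_\gamma(x_i,x_j)=c_R\,\delta_R^2,
        \qquad c_R:=\frac{\sin\alpha\sin\beta}{\sin\gamma}>0.
    \end{equation}
\end{itemize}
To check \eqref{eq:square}, expand the square using the last expression in \eqref{eq:delta}.
The mixed terms on both sides are $2x_iz/\sin\alpha-2x_jz/\sin\beta-2x_ix_j/\sin\gamma$.
The coefficients of $x_i^2$, $x_j^2$ and $z^2$ agree because
\begin{gather*}
    \cot\alpha-\cot\gamma=\frac{\sin\beta}{\sin\alpha\sin\gamma},\qquad
    \cot\beta-\cot\gamma=\frac{\sin\alpha}{\sin\beta\sin\gamma},\\
    \cot\alpha+\cot\beta=\frac{\sin\gamma}{\sin\alpha\sin\beta}.
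\end{gather*}
Altogether, with the sum running over the ridges of $P$ contained in $H$,
\begin{equation}\label{eq:cut}
    \Phi_P(x)=\Phi_{P^+}(x^+)+\Phi_{P^-}(x^-)-\sum_{R}\vol_{d-2}(R)\,c_R\,\delta_R^2\;\le\;0.
\end{equation}

\medskip\noindent\emph{Equality.}
Suppose that $\Phi_P(x)=0$.
Then every term in \eqref{eq:cut} vanishes.
So $x^\pm$ is a translation by some vector $a^\pm$, and $\delta_R=0$ for every facet $R$ of $G$, in either of the two cases.
Let $\nu_R$ be the outer unit normal of $G$ along $R$ within $H$.
By \eqref{eq:conormal}, applied to the facet $G$ of $P^+$ and of $P^-$, the two fractions in the definition of $\delta_R$ are $\ip{a^+}{\nu_R}$ and $\ip{a^-}{\nu_R}$.
Hence $a^+-a^-$ is orthogonal to all $\nu_R$.
If $m$ is the outer unit normal of $P^+$ at $G$, then also $\ip{a^+}{m}=z=\ip{a^-}{m}$.
Since $G$ is bounded, $m$ and the $\nu_R$ span $\RR^d$.
Therefore $a^+=a^-$, and $x$ is the translation by this vector.

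This proves (III), and with it Theorem~\ref{thm:stoker}. \qed

\section{Where the ideas come from}\label{sec:origins}

The plan of testing a quadratic form on the coordinates of the $\dot n_i$ is Winter's \cite{Winter}, and derives from his work with Pachyli and Prosanov on coned polytope frameworks \cite{PPW}.
Fact (II) and the case of linear $f$ in (I) are the two identities of \cite{Winter} in different notation, and our proofs are condensed forms of the ones given there.
The linear case of (I) is an instance of the vector-valued Schl\"afli formula of Schlenker \& Souam \cite{SS}.
The use of Schl\"afli's formula to pass from $\dot\theta_{ij}\ge0$ to $\dot\theta_{ij}=0$ is credited in \cite{Winter} to Adiprasito.
Allowing $f$ to be of degree $0$, $1$ and $2$ lets one formula handle this reduction, the balancing of the $x^k$, and the skew-symmetry of $S$.

The statement (III) is known.
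The form $\Phi_P$ is the Hessian of the volume as a function of the facet heights, and up to a rescaling of the coordinates its matrix is the Izmestiev matrix.
In this language (III) expresses the spectral theorem of \cite{Izmestiev}, an infinitesimal form of the Brunn--Minkowski inequality together with its equality case.
See Shenfeld \& van Handel \cite{SvH} for an approach to Bol's theorem that covers general convex bodies.

What we contribute is the proof of (III) through the cutting formula \eqref{eq:cut}, which we have not seen elsewhere.
Moving the wall $G$ so that both parts keep their volume is a first-order analogue of the bisection step in Hadwiger \& Ohmann's proof of the Brunn--Minkowski inequality \cite{HO}.
In the plane, $c_R\delta_R^2$ is twice the area of the triangle bounded by the three displaced lines at $R$, and diagonalizing the area form of a polygon by triangles is a familiar device, see for example Bavard \& Ghys \cite{BG}.
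Hadwiger and Ohmann cut unions of boxes down to single boxes, and reach other bodies by approximation, which loses track of equality.
Tverberg's dissection ends after finitely many steps, so the equality case, on which Theorem~\ref{thm:stoker} depends, comes with the inequality.

\end{document}
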